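\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcD}{\mathcal D}

\title[Long runs of integers with many prime factors]{Reciprocals of large sets of primes and long runs of integers with many prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1980, Erd\H{o}s and Graham asked for the length of the longest run of consecutive integers $n \in [x,2x]$ that all have more than $\log\log n$ distinct prime factors. The Chinese remainder theorem gives a run of length $(1+o(1))\log x/(\log\log x)^2$. We prove that this is not the true order of magnitude: for all large $x$ there is a run of length $\gg \log x \log\log\log x/(\log\log x)^2$. The main step is to construct large sets of primes for which integer combinations of the reciprocals, with small coefficients, stay much further from the integers than their common denominator guarantees. This allows us to compute moments of growing order under a weight whose period exceeds every fixed power of $x$.
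\end{abstract}
\maketitle

\section{Introduction}

Let $\omega(n)$ denote the number of distinct prime factors of $n$, and write $\log_k$ for the $k$-fold iterated logarithm. A theorem of Erd\H{o}s \cite{Erdos37} states that the integers with
\begin{equation}\label{eq:many}
\omega(n) > \log_2 n
\end{equation}
have density $\frac12$. Let $L(x)$ be the length of the longest run of consecutive integers in $[x,2x]$ that all satisfy \eqref{eq:many}. The problem of estimating $L(x)$ was posed by Erd\H{o}s and Graham \cite{ErdosGraham}, and is Problem 452 in Bloom's list \cite{Bloom}.

The standard way to produce such a run is to assign $r$ primes to each of the shifts $h = 1, \dots, H$, using $rH$ primes in all, and to solve the congruences that make $n+h$ divisible by its assigned primes. The first $rH$ primes have product $\exp((1+o(1))rH\log (rH))$, so the choice $r \sim \log_2 x$ gives
\begin{equation}\label{eq:crt}
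L(x) \ge (1+o(1)) \frac{\log x}{(\log_2 x)^2}.
\end{equation}
As far as we know, \eqref{eq:crt} has not been improved. It is the limit of any argument that obtains the prime factors by fixing $n$ modulo a single integer $Q \le x$, because
\[
\sum_{h \le H} \omega(\gcd(n+h,Q)) \le \sum_{p | Q}\Big(\frac Hp + 1\Big) \le H(\log_3 x + O(1)) + (1+o(1))\frac{\log x}{\log_2 x}.
\]

In this paper we improve \eqref{eq:crt} by an unbounded factor, using a set of primes whose product is larger than any fixed power of $x$. We do not decide in advance which shift a prime $q$ is to divide. We only bias $n$ so that $q$ is likely to divide one of $n+1, \dots, n+H$. Such a bias involves only the frequencies $b/q$ with $|b| \ll q/H$, and the biases for different primes act independently on an interval of length $x$ provided that no sum of these frequencies is extremely close to an integer. Our first theorem supplies sets of primes with this property.

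Throughout, $H$ is a sufficiently large integer, $r$ is an integer, and
\begin{equation}\label{eq:params}
\log H \le r \le H^{1/8}, \qquad J := \left\lfloor \frac{1}{\log 8}\log\left(\frac{\log H}{\log r}\right)\right\rfloor.
\end{equation}
Thus $J \ge 1$ is the largest integer with $r^{8^J} \le H$. We write $\|\xi\|$ for the distance from $\xi$ to the nearest integer.

\begin{theorem}\label{thm:separation}
Let $H$, $r$, and $J$ be as in \eqref{eq:params}, and let $m$ be an integer with $1 \le m \le r^2H$. There is a set $\mcQ$ of $Jm$ primes in $(r^8H, 2H^2]$ with
\begin{equation}\label{eq:entropy}
\prod_{q \in \mcQ} \frac{q}{2H} \le H^{2m}
\end{equation}
and with the following property. Let $(b_q)_{q \in \mcQ}$ be integers such that $q \nmid b_q$ for at least one $q$, and such that $|b_q| \le q/(2H)$ for all but at most $m$ of the primes $q$. Then
\begin{equation}\label{eq:separation}
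\Big\| \sum_{q \in \mcQ} \frac{b_q}{q} \Big\| \ge H^{-13m}.
\end{equation}
\end{theorem}

Clearing denominators gives only the lower bound $\prod_{q \in \mcQ} q^{-1}$, which is less than $H^{-Jm}$. The point of \eqref{eq:separation} is that its exponent does not depend on $J$, and $J$ tends to infinity whenever $r = H^{o(1)}$. We prove Theorem \ref{thm:separation} in Section \ref{sec:separation}, by choosing $m$ random primes from each of $J$ widely spaced ranges.

In Section \ref{sec:runs} we use these primes to construct runs of integers with many prime factors.

\begin{theorem}\label{thm:runs}
There is an absolute constant $C$ for which the following holds. Let $H$ and $r$ be as in \eqref{eq:params}, and let $X$ be an integer with
\begin{equation}\label{eq:Xsize}
\log X \ge C\,\frac{rH\log H}{\log(\log H/\log r)}.
\end{equation}
Then any $X$ consecutive positive integers include at least $\frac12 X^{9/10}$ integers $n$ such that each of $n+1, \dots, n+H$ has at least $r$ distinct prime factors in $(H, 2H^2]$.
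\end{theorem}

\begin{remark}
The proof gives $C = 2\cdot 10^5$, which we have not tried to optimize. It applies unchanged if the primes are required to lie in a fixed reduced residue class, once $H$ is large in terms of the modulus.
\end{remark}

The Chinese remainder theorem requires $\log X \gg rH\log H$, so the saving is the denominator in \eqref{eq:Xsize}. Solving for $H$ leads to two corollaries, the second of which is our main result.

\begin{corollary}\label{cor:general}
There is an absolute constant $c > 0$ such that, for all large $x$ and all integers $r$ with $\log_2 x \le r \le (\log x)^{1/20}$, the interval $[x, x+2\sqrt x]$ contains
\[
\left\lfloor \frac{c\log x}{r \log_2 x}\log\left(\frac{\log_2 x}{\log r}\right)\right\rfloor
\]
consecutive integers, each with at least $r$ distinct prime factors not exceeding $(\log x)^2$.
\end{corollary}

\begin{corollary}\label{cor:erdos}
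For all large $x$,
\[
L(x) \gg \frac{\log x \, \log_3 x}{(\log_2 x)^2}.
\]
In particular, $L(x)(\log_2 x)^2/\log x \to \infty$ as $x \to \infty$.
\end{corollary}

All of these results are unconditional. Corollary \ref{cor:erdos} shows that \eqref{eq:crt} is not the true order of $L(x)$, but it does not determine that order, and this part of the problem remains open. If \eqref{eq:many} behaves at consecutive integers like a sequence of fair coin tosses, one is led to the following guess.

\begin{conjecture}\label{conj:order}
As $x \to \infty$, $L(x) \asymp \log x$.
\end{conjecture}

Other questions about the values of $\omega$ on blocks of consecutive integers are studied in \cite{DFL}, \cite{EPS}, and \cite{ErdosSarkozy}. The idea of asking only that $n \bmod q$ lie in an interval has also appeared before. The pigeonhole principle shows that one can make each prime $q$ of a given set divide some integer within $H$ of $n$, at a cost of about $q/H$ per prime in the size of $n$; this has been used in connection with \cite[Problem 457]{Bloom}. That argument does not control which integer $q$ divides, so it cannot give every member of a run its share of the primes. In \cite{Cambie}, Cambie raises a related question about solving interval conditions modulo many primes in a range much shorter than their product.

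Several ingredients of our proof come from earlier work. Our weight is a product of Fej\'er kernels, as in Bohr and Jessen's proof of Kronecker's theorem \cite{BohrJessen}; see \cite{GonekMontgomery} for quantitative forms of that theorem. Choosing $n$ according to a weight, and then treating all shifts by moment bounds and a union bound, is the scheme used by Tao and Ter\"av\"ainen \cite{TaoTeravainen} and by Lau \cite{Lau} for the opposite problem of consecutive integers with few prime factors. Moments of unbounded order are used to obtain tail estimates in \cite{Lau}, and for primes in short intervals by Kuperberg \cite{Kuperberg}. Finally, Bondarenko and Seip \cite{BondarenkoSeip} gain a triple logarithm from ranges of primes spaced much like ours, in their work on large values of the zeta function. They can discard nearly coincident frequencies by positivity. We need upper bounds for our moments, so we have to rule such coincidences out, and this is the role of Theorem \ref{thm:separation}.

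\section{Separation for large sets of primes}\label{sec:separation}

This section is devoted to Theorem \ref{thm:separation}. The idea is to split a sum $\sum b_q/q$ that is very close to an integer into a head, which contains its largest primes, and a tail. The head has a small enough denominator that it is determined by the tail. There are comparatively few possible tails, and for each of them it is very unlikely that the primes of the corresponding head were among those chosen.

We will use the following fact several times. If $S$ is a finite set of primes and $q \nmid b_q$ for each $q \in S$, then $\sum_{q \in S} b_q/q$ has reduced denominator exactly $\prod_{q \in S} q$.

\begin{proof}[Proof of Theorem \ref{thm:separation}]
For $1 \le j \le J$, set
\[
B_j := r^{8^j}, \qquad \mcP_j := \{ p \text{ prime} : HB_j < p \le 2HB_j\}.
\]
Then $r^8 \le B_j \le H$ and $B_{j+1} = B_j^8$. All of the sets $\mcP_j$ lie in $(r^8H, 2H^2]$, and each prime in $\mcP_j$ is smaller than each prime in $\mcP_{j+1}$. Summing a geometric series in the exponent gives
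\begin{equation}\label{eq:geometric}
B_1B_2 \cdots B_j \le B_j^{8/7}.
\end{equation}
Since $H \le HB_j \le H^2$, the prime number theorem gives $|\mcP_j| \ge HB_j/(3\log H)$. As $3 \log H \le r^2$, it follows that
\begin{equation}\label{eq:density}
\frac{m}{|\mcP_j|} \le \frac{3r^2\log H}{B_j} \le \frac{r^4}{B_j} \le B_j^{-1/2}.
\end{equation}

Independently for each $j$, let $\mcQ_j$ be a uniformly random $m$-element subset of $\mcP_j$, and let $\mcQ := \mcQ_1 \cup \dots \cup \mcQ_J$. Then $|\mcQ| = Jm$. For $q \in \mcQ_j$ we have $q/(2H) \le B_j$, so by \eqref{eq:geometric},
\[
\prod_{q \in \mcQ} \frac{q}{2H} \le B_J^{8m/7} \le H^{2m}.
\]
Thus \eqref{eq:entropy} holds for every choice of $\mcQ$, and it remains to find a choice for which \eqref{eq:separation} holds.

We first count the possible tails. For $1 \le j < J$, define
\[
\Gamma_j := \Big\{ \sum_{i \le j}\sum_{q \in \mcQ_i} \frac{c_q}{q} \bmod 1 \;:\; c_q \in \Z, \ |c_q| \le B_i \text{ for } q \in \mcQ_i \Big\} \subset \Q/\Z.
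\]
This set depends only on $\mcQ_1, \dots, \mcQ_j$. Since $2B_i + 1 \le B_i^{3/2}$, \eqref{eq:geometric} gives
\begin{equation}\label{eq:tails}
|\Gamma_j| \le \prod_{i \le j} (2B_i+1)^m \le B_j^{12m/7} \le B_j^{2m}.
\end{equation}

Let $D := (2H^2)^{3m}$. Given $\eta \in \Q/\Z$, say that $\theta \in \Q/\Z$ is a \emph{head} for $\eta$ if the reduced denominator of $\theta$ is at most $D$ and
\[
\|\theta + \eta\| < \frac{1}{2D^2}.
\]
Two distinct elements of $\Q/\Z$ with denominators at most $D$ are at distance at least $D^{-2}$, so each $\eta$ has at most one head. If $\eta$ has a head, let $T_j(\eta)$ be the set of primes in $\mcP_{j+1} \cup \dots \cup \mcP_J$ that divide its reduced denominator. Otherwise, let $T_j(\eta)$ be empty. The set $T_j(\eta)$ is determined by $j$ and $\eta$, with no reference to $\mcQ$.

For $1 \le j < J$, let $\mathcal E_j$ be the event that
\begin{equation}\label{eq:badevent}
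|T_j(\eta)| \ge m \quad \text{and} \quad T_j(\eta) \subset \mcQ \qquad \text{for some } \eta \in \Gamma_j.
\end{equation}
To bound its probability, condition on $\mcQ_1, \dots, \mcQ_j$. This fixes $\Gamma_j$ and all of the sets $T_j(\eta)$ with $\eta \in \Gamma_j$, and it does not affect the distribution of $\mcQ_{j+1}, \dots, \mcQ_J$. Any $s$ given primes of $\mcP_i$ all lie in $\mcQ_i$ with probability at most $(m/|\mcP_i|)^s$. By \eqref{eq:density} and independence, a given set of at least $m$ primes from $\mcP_{j+1} \cup \dots \cup \mcP_J$ is therefore contained in $\mcQ$ with probability at most
\[
B_{j+1}^{-m/2} = B_j^{-4m}.
\]
Summing over $\eta$ and using \eqref{eq:tails}, we find that $\mathcal E_j$ has probability at most $B_j^{-2m}$. Since $\sum_j B_j^{-2m} < 1$, we may fix a choice of $\mcQ$ for which none of the events $\mathcal E_j$ occurs.

Now let $(b_q)$ be as in the statement of the theorem. Write
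\[
\xi := \sum_{q \in \mcQ} \frac{b_q}{q}, \qquad S := \{q \in \mcQ : q \nmid b_q\}, \qquad V := \Big\{q \in S : |b_q| > \frac{q}{2H}\Big\},
\]
so that $S$ is nonempty and $|V| \le m$. If $|S| \le 3m$, then the reduced denominator of $\xi$ lies in $(1,D]$, and so $\|\xi\| \ge 1/D$.

Suppose instead that $|S| > 3m$. Let $U$ consist of the $2m$ largest primes in $S$, and let $j$ be the index for which $\min U \in \mcQ_j$. Every prime of $U$ lies in $\mcQ_j \cup \dots \cup \mcQ_J$, and at most $m$ of them lie in $\mcQ_j$. Hence $j < J$, and at least $m$ primes of $U$ lie in $\mcQ_{j+1} \cup \dots \cup \mcQ_J$. Modulo $1$ we have $\xi = \theta + \eta$, where
\[
\theta := \sum_{q \in U \cup V} \frac{b_q}{q}, \qquad \eta := \sum_{q \in S \setminus (U \cup V)} \frac{b_q}{q}.
\]
A prime $q \in S \setminus (U \cup V)$ is smaller than $\min U$, so it lies in $\mcQ_i$ for some $i \le j$, and it satisfies $|b_q| \le q/(2H) \le B_i$. Thus $\eta \in \Gamma_j$. The reduced denominator of $\theta$ is $\prod_{q \in U \cup V} q$, which is at most $D$ because $|U \cup V| \le 3m$.

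If we had $\|\xi\| < 1/(2D^2)$, then $\theta$ would be the head of $\eta$, and so
\[
T_j(\eta) = (U \cup V) \cap (\mcP_{j+1} \cup \dots \cup \mcP_J).
\]
This is a subset of $\mcQ$ with at least $m$ elements, so \eqref{eq:badevent} would hold, contrary to our choice of $\mcQ$. In both cases we conclude that
\[
\|\xi\| \ge \frac{1}{2D^2} = 2^{-6m-1}H^{-12m} \ge H^{-13m},
\]
where the last step holds for $H \ge 2^7$.
\end{proof}

\section{Proof of Theorem \ref{thm:runs} and its corollaries}\label{sec:runs}

Let $H$, $r$, and $J$ be as in \eqref{eq:params}, and set
\[
m := \left\lceil \frac{2400\, rH}{J} \right\rceil.
\]
Since $H$ is large, we have $r \ge 2400$ and $1 \le J \le r$. It follows that $H \le m \le r^2H$ and that $m \le 2401\, rH/J$. Let $\mcQ$ be the set given by Theorem \ref{thm:separation} for this value of $m$, so that
\begin{equation}\label{eq:Qsize}
2400\, rH \le |\mcQ| \le 2401\, rH \le \tfrac12 H^2.
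\end{equation}
As $\lfloor y \rfloor \ge y/2$ for $y \ge 1$, we have $J \ge (2\log 8)^{-1}\log(\log H/\log r)$. Since $20 \cdot 2401 \cdot 2\log 8 < 2 \cdot 10^5$, the hypothesis \eqref{eq:Xsize} with $C = 2\cdot 10^5$ implies that
\begin{equation}\label{eq:Xlower}
X \ge H^{20m}.
\end{equation}
Fix such an $X$, and let $I$ be a set of $X$ consecutive positive integers.

Write $e(t) := e^{2\pi i t}$. For $q \in \mcQ$, let $N_q := \lfloor q/(2H) \rfloor$, and define
\begin{equation}\label{eq:fejer}
F_q(n) := \frac{1}{N_q}\Big|\sum_{a=0}^{N_q-1} e\Big(\frac{an}{q}\Big)\Big|^2 = \sum_{|b| < N_q}\Big(1 - \frac{|b|}{N_q}\Big) e\Big(\frac{bn}{q}\Big).
\end{equation}
We will weight the integers $n \in I$ by
\[
W(n) := \prod_{q \in \mcQ} F_q(n).
\]
Since $0 \le F_q(n) \le N_q$, the bounds \eqref{eq:entropy} and \eqref{eq:Xlower} give
\begin{equation}\label{eq:Wbound}
0 \le W(n) \le \prod_{q \in \mcQ} N_q \le H^{2m} \le X^{1/10}.
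\end{equation}

For $1 \le h \le H$, let $\rho_q(h) := F_q(-h)/q$. This is the probability that $q | n+h$ when $n \bmod q$ is chosen with weight $F_q$. We claim that
\begin{equation}\label{eq:rho}
\frac{1}{6H} \le \rho_q(h) \le \frac{1}{2H}.
\end{equation}
The upper bound follows from $F_q \le N_q \le q/(2H)$. For the lower bound, note that $0 < N_qh/q \le \frac12$, so that
\[
F_q(-h) = \frac{1}{N_q}\left(\frac{\sin(\pi N_q h/q)}{\sin(\pi h/q)}\right)^2 \ge \frac{1}{N_q}\left(\frac{2N_qh/q}{\pi h/q}\right)^2 = \frac{4N_q}{\pi^2}.
\]
Since $q/(2H) \ge r^8/2 \ge 10$, we have $N_q \ge 9q/(20H)$, and \eqref{eq:rho} follows.

Our first lemma shows that under the weight $W$, any $m$ of the events $q | n+h$ are almost exactly independent, even though $I$ may be far shorter than the period of $W$.

\begin{lemma}\label{lem:independence}
Let $1 \le h \le H$, and let $\mcD \subset \mcQ$ be a possibly empty set with $|\mcD| \le m$. Then
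\[
\bigg| \frac1X \sum_{n \in I} W(n) \prod_{q \in \mcD} \mathbf 1_{q | n+h} - \prod_{q \in \mcD} \rho_q(h) \bigg| \le H^{-5m}.
\]
\end{lemma}

\begin{proof}
For $q \notin \mcD$, expand $F_q(n)$ as in \eqref{eq:fejer}. The term $b = 0$ has coefficient $1$, and the absolute values of the coefficients sum to $N_q$. For $q \in \mcD$, write
\[
F_q(n)\mathbf 1_{q | n+h} = F_q(-h)\mathbf 1_{q | n+h} = \rho_q(h)\sum_{b=0}^{q-1} e\Big(\frac{bh}{q}\Big) e\Big(\frac{bn}{q}\Big).
\]
Here the term $b = 0$ has coefficient $\rho_q(h)$, and the absolute values of the coefficients sum to $F_q(-h) \le N_q$. Multiplying these expansions together gives
\[
W(n)\prod_{q \in \mcD}\mathbf 1_{q | n+h} = \prod_{q \in \mcD}\rho_q(h) + \sum_{\mathbf b \ne \mathbf 0} \gamma_{\mathbf b}\, e(n\xi_{\mathbf b}), \qquad \xi_{\mathbf b} := \sum_{q \in \mcQ}\frac{b_q}{q},
\]
where $\sum_{\mathbf b}|\gamma_{\mathbf b}| \le \prod_q N_q \le H^{2m}$.

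Each vector $\mathbf b = (b_q)$ in this sum has $|b_q| < q$ for all $q$, so $\mathbf b \ne \mathbf 0$ implies that $q \nmid b_q$ for some $q$. It also has $|b_q| \le q/(2H)$ for all $q \notin \mcD$. Theorem \ref{thm:separation} therefore gives $\|\xi_{\mathbf b}\| \ge H^{-13m}$, and by \eqref{eq:Xlower},
\[
\Big|\frac1X\sum_{n \in I} e(n\xi_{\mathbf b})\Big| \le \frac{1}{2X\|\xi_{\mathbf b}\|} \le H^{-7m}.
\]
The terms with $\mathbf b \ne \mathbf 0$ thus contribute at most $H^{2m}\cdot H^{-7m}$ in total.
\end{proof}

For $1 \le h \le H$, define
\[
Z_h(n) := \sum_{q \in \mcQ}\mathbf 1_{q | n+h}, \qquad \mu_h := \sum_{q \in \mcQ}\rho_q(h).
\]
By \eqref{eq:Qsize} and \eqref{eq:rho},
\begin{equation}\label{eq:mu}
\mu_h \ge 400\, r.
\end{equation}
We need $Z_h(n)$ to be large for all $H$ shifts at once, and for this we require moments of order about $\log H$.

\begin{lemma}\label{lem:moments}
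For all integers $h$ and $k$ with $1 \le h \le H$ and $1 \le k \le r$,
\[
\frac1X\sum_{n \in I} W(n)\big(Z_h(n) - \mu_h\big)^{2k} \le 2(4ek\mu_h)^k.
\]
\end{lemma}

\begin{proof}
Let $(Y_q)_{q \in \mcQ}$ be independent random variables with values in $\{0,1\}$ and with $\E Y_q = \rho_q(h)$, and let $Y := \sum_q Y_q$. We first compare the moment in the lemma with the corresponding moment of $Y$.

For variables $y_q \in \{0,1\}$, expand $\big(\sum_q (y_q - \rho_q(h))\big)^{2k}$ completely and use $y_q^2 = y_q$. This produces $(2|\mcQ|)^{2k}$ terms. Each is a constant of absolute value at most $1$, multiplied by $\prod_{q \in \mcD} y_q$ for some set $\mcD$ with $|\mcD| \le 2k$. Since $2k \le 2r \le m$, Lemma \ref{lem:independence} applies to every term. Using \eqref{eq:Qsize}, we get
\begin{equation}\label{eq:compare}
\bigg|\frac1X\sum_{n \in I} W(n)\big(Z_h(n)-\mu_h\big)^{2k} - \E (Y-\mu_h)^{2k}\bigg| \le (2|\mcQ|)^{2k}H^{-5m} \le H^{4k-5m} \le 1.
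\end{equation}

For real $t$ with $|t| \le 1$, independence gives
\[
\E\, e^{t(Y-\mu_h)} = e^{-t\mu_h}\prod_{q \in \mcQ}\big(1 + \rho_q(h)(e^t-1)\big) \le \exp\big(\mu_h(e^t - 1 - t)\big) \le \exp(\mu_ht^2).
\]
Take $t = \sqrt{k/\mu_h}$, which is less than $1$ by \eqref{eq:mu}. Since $u^{2k} \le (2k)!\,t^{-2k}\cosh(tu)$ for all real $u$,
\[
\E(Y-\mu_h)^{2k} \le (2k)!\Big(\frac{\mu_h}{k}\Big)^k e^k \le (4ek\mu_h)^k.
\]
The right-hand side is at least $1$, so the lemma follows from \eqref{eq:compare}.
\end{proof}

Theorem \ref{thm:runs} now follows by bounding the lower tail of each $Z_h$.

\begin{proof}[Proof of Theorem \ref{thm:runs}]
Let $k := \lceil \log H\rceil$, so that $k \le r$. If $Z_h(n) < r$, then $|Z_h(n) - \mu_h| \ge \mu_h/2$ by \eqref{eq:mu}. Since $W$ is nonnegative, Lemma \ref{lem:moments} gives
\[
\frac1X\sum_{\substack{n \in I \\ Z_h(n) < r}} W(n) \le \frac{2(4ek\mu_h)^k}{(\mu_h/2)^{2k}} = 2\Big(\frac{16ek}{\mu_h}\Big)^k \le 2\Big(\frac{e}{25}\Big)^k \le 2e^{-2k} \le \frac{2}{H^2}.
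\]
Let $G$ be the set of $n \in I$ for which $Z_h(n) \ge r$ for all $1 \le h \le H$. Lemma \ref{lem:independence}, with $\mcD$ empty, shows that the average of $W$ over $I$ is at least $1 - H^{-5m}$. Hence
\[
\frac1X\sum_{n \in G} W(n) \ge 1 - H^{-5m} - \frac2H \ge \frac12.
\]
By \eqref{eq:Wbound}, this implies that $|G| \ge \frac12X^{9/10}$. Since $\mcQ \subset (H,2H^2]$, every $n \in G$ has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Let $C$ be the constant in Theorem \ref{thm:runs}, and set
\[
c := \frac{1}{4C}, \qquad u := \frac{\log_2 x}{\log r}, \qquad H := \left\lfloor \frac{c\log x \,\log u}{r\log_2 x}\right\rfloor.
\]
The assumptions on $r$ give $20 \le u \le \log_2 x$. For large $x$, uniformly in $r$, it follows that $(\log x)^{1/2} \le H \le \frac12\log x$. Thus $\log H \le \log_2 x \le r$ and $r \le (\log x)^{1/20} \le H^{1/8}$, as required in \eqref{eq:params}. Moreover $\log H/\log r \ge u/2 \ge \sqrt u$, so
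\[
C\,\frac{rH\log H}{\log(\log H/\log r)} \le C\,\frac{c\log x\,\log u}{\frac12\log u} = \frac12\log x.
\]
We may therefore apply Theorem \ref{thm:runs} to the $X = \lceil\sqrt x\,\rceil$ consecutive integers starting at $\lceil x\rceil$. The resulting integers $n+1, \dots, n+H$ lie in $[x, x+2\sqrt x]$, and each has at least $r$ distinct prime factors not exceeding $2H^2 \le (\log x)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:erdos}]
Apply Corollary \ref{cor:general} with $r = \lfloor\log_2(2x)\rfloor + 1$. The run obtained lies in $[x,2x]$, and each of its members $n$ satisfies $\omega(n) \ge r > \log_2 n$. Since $r \sim \log_2 x$ and $\log(\log_2 x/\log r) \sim \log_3 x$, its length is
\[
(c+o(1))\frac{\log x\,\log_3 x}{(\log_2 x)^2}. \qedhere
\]
\end{proof}

\end{document}
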